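# A Short Proof of Luo's Theorem on Torsion in Mapping Class Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Luo's theorem on the generation of the mapping class group of a surface with marked points by torsion elements, including the orders of the generators and the index in the exceptional case. The main step is a two-line computation: moving the marked points on a non-separating loop one step forward is a product of two involutions. This reduces the theorem to closed surfaces.

## §1. Introduction

**1.1.** This note gives a simpler proof of the theorem below. Let $\Sigma$ be a closed oriented surface of genus $g\ge 0$ and let $P\subset\Sigma$ be a set of $r\ge 0$ marked points. Write $\Gamma^*_{g,r}$ for the group of isotopy classes of orientation preserving homeomorphisms of the pair $(\Sigma,P)$. The marked points may be permuted. One obtains the same group from a compact surface with $r$ boundary circles, if homeomorphisms and isotopies are free to move the boundary.

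**Theorem** (Luo [Lu]). *The torsion elements generate $\Gamma^*_{g,r}$ unless $g=2$ and $r\equiv 4 \pmod 5$. In that case they generate a subgroup of index 5.*

*In all other cases the generators can be taken to have order (a) $2$, if $g\ge3$; (b) $2$ or $5$, if $g=2$; (c) $2$, $3$ or $4$, if $g=1$; (d) $r-1$ or $r$, if $g=0$.*

**1.2.** Our plan is to dispose of the marked points first. Put $\Gamma_g=\Gamma^*_{g,0}$. Forgetting $P$ gives an exact sequence
$$1\to K\to\Gamma^*_{g,r}\xrightarrow{\ \phi\ }\Gamma_g\to1 .$$
A *shift* moves the marked points lying on a simple loop one step along it. We show that $K$ is generated by shifts. On the sphere, the shifts we need are rotations of orders $r-1$ and $r$. In positive genus, each of them is a product of two involutions. After that, every calculation takes place in $\Gamma_g$. The number $r$ matters only in deciding whether a periodic map has an invariant set of $r$ points.

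**1.3.** Generation by torsion was proved for closed surfaces by Maclachlan [Ma] and extended to punctured surfaces by Patterson [Pa]; see the account in [BF]. (We recall that the genus 2 exception also occurs in [Pa], but have not been able to consult that paper.) McCarthy and Papadopoulos [MP] showed that involutions generate $\Gamma_g$ for $g\ge3$. For $g\ge 3$, stronger results were later found by Brendle and Farb [BF], Kassabov [Ka], and Lanier and Margalit [LM]. The last paper also treats closed surfaces of genus 1 and 2.

Several of our ingredients are borrowed.

- The argument of Lemma 4.3 comes from [MP], [Lu] and Harvey–Korkmaz [HK]. It is a case of the "well-suited curve criterion" of [LM].
- The use of the lantern relation is Harer's [Ha]. Obtaining torsion from chain relations is classical; see [BF] and [HK].
- The counts of orbits and fixed points in §4 are Luo's. Lemma 2.4 is a geometric form of the braid identity he uses on the sphere.
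- Rotations of handles and of punctures are written as products of two involutions in [BF] and [Ka]. The same device is applied to bounding pair maps in [Lu], and to puncture slides on non-orientable surfaces in [Yo].

**1.4.** What we add is the use of shifts to absorb all of $K$ at once (Proposition 3.2). This removes most of the work in [Lu], which is spent on genus 1 and 2. We do not need:

- Dehn-twist generators for the pure mapping class groups of punctured surfaces;
- the first homology of any punctured mapping class group, pure or not;
- a generating set of involutions for the permutation group of $P$;
- Dehn-twist expressions for given symmetries, or the braid and matrix calculations that establish them.

No lemma of [Lu] is assumed. The textbook facts we quote are listed in 2.2. Of these, only point-pushing and Nielsen's theorem involve marked points.

**1.5.** Section 2 fixes notation and relates shifts to half-twists. Section 3 treats the kernel $K$, which settles genus 0. Section 4 completes the proof in positive genus.

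## §2. Shifts and Half-twists

**2.1.** All homeomorphisms preserve orientation. The positive Dehn-twists on simple loops $a,b,c_i$ are written $A,B,C_i$. A *half-twist*, of either sign, is a generator of the two-string braid group of a disk containing exactly two marked points. Up to inversion, all half-twists are conjugate in $\Gamma^*_{g,r}$.

Let $c$ be an oriented simple loop passing through exactly $m\ge1$ marked points. Choose an annular neighborhood $U=(\mathbf R/m\mathbf Z)\times[-1,1]$ in which $c$ is the circle $y=0$ and $U\cap P$ is the set of integer points of that circle. The *shift* along $c$ is the identity outside $U$, and on $U$ it is
$$\rho_c(x,y)=(x+1-|y|,\;y).$$
It is the end of an isotopy of $\Sigma$ that moves each marked point of $c$ to the next one, so $\rho_c\in K$. By isotopy extension, a mapping class obtained in this way depends only on the braid traced by $P$. For $m=1$, the shift is the usual push of a point around $c$.

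For $g\ge1$ we picture $\Sigma\subset\mathbf R^3$ as the boundary of a thickened flat disk with $g$ holes, placed symmetrically in a row from left to right. Two $\pi$-rotations, about axes in the plane of the disk, preserve $\Sigma$.

- The rotation $\iota$ about the line of the row has $2g+2$ fixed points.
- The rotation $\sigma$ about the perpendicular axis also has fixed points. It exchanges the left and right halves of $\Sigma$.

**2.2.** Besides the classification of surfaces, we use the following facts.

**(i) Point-pushing** (Birman; [FM, §4.2]). Let $P=X\sqcup\{p\}$. A mapping class that fixes $p$, and becomes trivial when $p$ is forgotten, is the push of $p$ along an element of $\pi_1(\Sigma-X,p)$. A product of loops gives a composition of pushes. This part of Birman's sequence needs no hypothesis on the Euler characteristic.

**(ii) Generators** (Dehn, Lickorish; [FM, Theorem 4.13]). For $g\ge1$, the group $\Gamma_g$ is generated by the Dehn-twists on a family of non-separating simple loops. Any two of these loops are joined by a sequence in the family whose consecutive terms cross exactly once.

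**(iii) Relations** ([FM, Propositions 3.11 and 4.12, and §5.1]).

- If $a$ and $b$ cross exactly once, then $ABA=BAB$.
- In $\Gamma_g$ with $g\ge3$, a lantern relation equates a product of three positive twists with a product of four, all on non-separating loops.
- In $\Gamma_2$, the standard chain of non-separating loops $c_1,\dots,c_5$ satisfies
$$(C_1C_2C_3C_4)^{10}=(C_1C_2C_3C_4C_5)^6=1 .$$

**(iv) Low genus** ([FM, §2.2 and §5.1]). We have $\Gamma_0=1$ and $\Gamma_1=SL(2,\mathbf Z)$, and $\Gamma_2$ maps onto $\mathbf Z_5$. The last fact is visible in the Birman–Hilden presentation of $\Gamma_2$ on $C_1,\dots,C_5$ [BH], whose relators have exponent sums $0$, $20$ and $30$.

**(v) Realization** (Nielsen; [FM, Theorem 7.1]). For every $r\ge0$, an element of finite order $n$ in $\Gamma^*_{2,r}$ is represented by a diffeomorphism of $(\Sigma,P)$ of order $n$.

**2.3. Lemma.** *The group $K$ is generated by half-twists and by shifts along non-separating loops.*

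**Proof.** We use induction on $r$, the case $r=0$ being trivial. Let $f\in K$ and $P=X\sqcup\{p\}$. After multiplying by a half-twist if necessary, we have $f(p)=p$. By induction, the class of $f$ relative to $X$ is a product of half-twists and non-separating shifts. Their supports can be chosen to miss $p$. Dividing $f$ by this product, we may assume by (i) that $f$ is a push of $p$.

The group $\pi_1(\Sigma-X,p)$ is generated by $2g$ non-separating simple loops, together with simple loops that each bound a disk containing one point of $X$. The push along a loop of the first kind is a shift. The push along a loop of the second kind is the square of a half-twist. $\square$

**2.4. Lemma.** *Suppose $c$ passes through at least two marked points, and $c'$ is obtained from $c$ by a small detour avoiding one of them, $p$. Then $\rho_c\rho_{c'}^{-1}$ is a half-twist.*

**Proof.** Let $q$ be the marked point following $p$ on $c$, and let $p'$ be a point of $c$ just before the detour. The motions defining the two shifts can be begun in the same way. Keep $p$ still and move the other marked points of $c$ one step forward, except that the point heading for $p$ stops at $p'$. Now $q$ is vacant, and a thin disk $D$ around the arc $p'pq$ contains just two marked points, at $p'$ and $p$.

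Both motions are completed inside $D$. For $\rho_c$, the two points slide along the arc from $(p',p)$ to $(p,q)$. For $\rho_{c'}$, the point at $p'$ overtakes the point at $p$ by the detour and goes on to $q$. Draw the arc straight. The vector joining the two points does not turn in the first motion, and turns through $\pm\pi$ in the second. So $\rho_c\rho_{c'}^{-1}$ is given by a two-string braid in $D$ of total angle $\mp\pi$, which is a half-twist. $\square$

## §3. The Kernel of the Forgetful Map

**3.1.** Suppose $g=0$. Then $\Gamma^*_{0,r}=K$ is generated by half-twists, by Lemma 2.3. In particular it is trivial for $r\le1$. For $r\ge2$, take a loop $c$ through all $r$ marked points. By Lemma 2.4, the conjugates of $\rho_c$ and $\rho_{c'}$ generate the group.

Each of these two loops carries $m$ marked points, with $m=r$ or $m=r-1$. Draw it as the equator, with these points equally spaced and with the remaining marked point, if any, at a pole. Turning the sphere through $2\pi/m$ moves $P$ exactly as the shift does. So the shift is the class of this rotation and has order $m$. This proves the theorem for $g=0$.

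**3.2.** From now on $g\ge1$. Let $N$ be the subgroup of $\Gamma^*_{g,r}$ generated by all involutions. It is normal.

**Proposition.** *Every shift along a non-separating loop is a product of two involutions. Consequently $K\subset N$.*

**Proof.** Up to homeomorphism of $(\Sigma,P)$, there is only one non-separating simple loop through exactly $m$ marked points. So for each $m$ with $1\le m\le r$, we are free to choose both the loop and the position of $P$.

Let $c$ be the rim of the first hole in the picture of 2.1. The rotation $\iota$ reverses $c$ and exchanges its two sides. Hence $c$ has a thin invariant neighborhood $U=(\mathbf R/m\mathbf Z)\times[-1,1]$ on which $\iota(x,y)=(-x,-y)$. Mark the $m$ integer points of $c$. Place the other $r-m$ marked points outside $U$ in pairs exchanged by $\iota$, using one of the $2g$ remaining fixed points if $r-m$ is odd. Then $\iota(P)=P$. On $U$ we have
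$$\iota\rho_c(x,y)=(-x-1+|y|,\,-y),$$
and the square of this map is the identity. Outside $U$, the map $\iota\rho_c$ equals $\iota$. Thus $\iota^2=(\iota\rho_c)^2=1$. Both classes are non-trivial, since they act as $-1$ on $H_1(\Sigma)$. So $\rho_c=\iota\cdot(\iota\rho_c)$ is a product of two involutions.

If $r\ge2$, apply Lemma 2.4 to a non-separating loop. It shows that $N$ contains a half-twist, and so contains them all. Lemma 2.3 now gives $K\subset N$ for every $r$. $\square$

## §4. The Mapping Class Group of the Closed Surface

By Proposition 3.2, the group $Q=\Gamma^*_{g,r}/N$ is a quotient of $\Gamma_g$. We finish the proof by working in $\Gamma_g$.

**4.1.** Let $f$ be a diffeomorphism of $\Sigma$ of finite order $n$. We say that $f$ *lifts* if it has an invariant set of $r$ points. A homeomorphism isotopic to the identity carries such a set to $P$. Conjugating by it, we see that the class of $f$ in $\Gamma_g$ is the image of an element of $\Gamma^*_{g,r}$ whose order divides $n$.

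There are infinitely many orbits of size $n$. So $f$ lifts as soon as it has an invariant set whose size is the remainder of $r$ modulo $n$. In particular:

$(*)$ *An involution of $\Sigma$ with a fixed point lifts for every $r$, and so has trivial image in $Q$.*

**4.2.** Suppose $g=1$ and $\Sigma=\mathbf R^2/\mathbf Z^2$. The maps
$$S(x,y)=(-y,x),\qquad R(x,y)=(y,-x-y)$$
have orders 4 and 3. They generate $SL(2,\mathbf Z)$, since $SR(x,y)=(x+y,y)$. The map $R$ fixes the three points $(j/3,j/3)$. The map $S$ fixes $(0,0)$ and $(\frac12,\frac12)$, and exchanges $(\frac12,0)$ with $(0,\frac12)$. So both maps lift for every $r$. Since $K\subset N$, their lifts and the involutions generate $\Gamma^*_{1,r}$. This proves the theorem for $g=1$.

**4.3. Lemma.** *If $g\ge2$, all positive Dehn-twists on non-separating loops have the same image $t$ in $Q$, and $t$ generates $Q$.*

**Proof.** Take loops $a,b$ that cross once and lie in the left half of $\Sigma$. Then $\sigma(a)$ is disjoint from $b$, so $\sigma A\sigma^{-1}$ commutes with $B$. By $(*)$, the images of $A$ and $B$ in $Q$ commute. The relation $ABA=BAB$ then forces these images to be equal.

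Any two loops crossing once can be carried to $a,b$ by a homeomorphism, so their twists also have equal images. By (ii), all the generators have one image $t$. Thus $Q$ is cyclic. Every positive non-separating twist is conjugate to a generator, and so also maps to $t$. $\square$

For $g\ge3$ the lantern relation gives $t^3=t^4$. Hence $Q=1$, which proves the theorem for $g\ge3$.

**4.4.** Finally, suppose $g=2$. Let a diffeomorphism of prime order $n$ have $s$ fixed points and a quotient surface of genus $h$. The Riemann–Hurwitz formula reads
$$(n-1)s=2+n(2-2h).$$
For $n=2$ it gives $s=6-4h\ne0$. For $n=5$ it gives $4s=12-10h$, so $s=3$.

By (v) and $(*)$, every element of $\Gamma_2$ with square 1 therefore dies in $Q$. Put
$$u=C_1C_2C_3C_4,\qquad v=C_1C_2C_3C_4C_5 .$$
By (iii), $u^5$ and $v^3$ have square 1. Thus $t^{20}=t^{15}=1$, and so $t^5=1$. On the other hand, $\Gamma^*_{2,r}$ maps onto $\mathbf Z_5$ by (iv), and this map kills all involutions. Hence
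$$Q\cong\mathbf Z_5\qquad\text{for every } r .$$

Suppose $r\not\equiv4\pmod5$. The element $u^2$ has fifth power 1 and maps to the generator $t^8$ of $Q$. By (v), it is represented by a diffeomorphism of order 5. This diffeomorphism has three fixed points, so it lifts. Thus $\Gamma^*_{2,r}$ is generated by involutions and one element of order 5.

Suppose $r\equiv4\pmod5$. A diffeomorphism of order 5 preserving $P$ would fix at least four points, which is impossible. By (v), $\Gamma^*_{2,r}$ has no element of order 5. Every torsion element therefore has order prime to 5 and dies in $Q$. So the torsion elements generate exactly $N$, which has index 5. The theorem is proved. $\square$

**4.5. Remark.** The proof identifies the subgroup $N$ generated by involutions for all $g\ge1$ and all $r$. It is the whole group for $g\ge3$, and it has index 5 for $g=2$. For $g=1$ it is $\phi^{-1}(\{\pm I\})$, because $\phi(\iota)=-I$ is the only involution in $SL(2,\mathbf Z)$.

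## Reference

[BF] Brendle, T.; Farb, B.: Every mapping class group is generated by 6 involutions. J. Algebra 278 (2004), 187–198.

[BH] Birman, J.; Hilden, H.: On the mapping class groups of closed surfaces as covering spaces. Ann. of Math. Stud. 66, Princeton Univ. Press, 1971, 81–115.

[FM] Farb, B.; Margalit, D.: A primer on mapping class groups. Princeton Univ. Press, 2012.

[Ha] Harer, J.: The second homology group of the mapping class group of an orientable surface. Invent. Math. 72 (1983), 221–239.

[HK] Harvey, W.; Korkmaz, M.: Homomorphisms from mapping class groups. Bull. London Math. Soc. 37 (2005), 275–284.

[Ka] Kassabov, M.: Generating mapping class groups by involutions. arXiv:math/0311455.

[LM] Lanier, J.; Margalit, D.: Normal generators for mapping class groups are abundant. Comment. Math. Helv. 97 (2022), 1–59.

[Lu] Luo, F.: Torsion elements in the mapping class group of a surface. arXiv:math/0004048.

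[Ma] Maclachlan, C.: Modulus space is simply-connected. Proc. Amer. Math. Soc. 29 (1971), 85–86.

[MP] McCarthy, J.; Papadopoulos, A.: Involutions in surface mapping class groups. Enseign. Math. 33 (1987), 275–290.

[Pa] Patterson, D.: The fundamental group of the modulus space. Michigan Math. J. 26 (1979), 213–223.

[Yo] Yoshihara, K.: Generating the mapping class group of a non-orientable punctured surface by involutions. arXiv:2212.09924.
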